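\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\k{\mathbf{k}}
\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}}
\def\Hom{\mathrm{Hom}}
\def\Tr{\mathrm{Tr}}
\def\Br{\mathrm{Br}}
\def\one{\mathbf{1}}

\begin{document}

\title{Hopf algebras of dimension $2p$ and $3p$ in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in odd characteristic $p$ every Hopf algebra of dimension $2p$ is commutative or cocommutative. Over an algebraically closed field this leaves exactly nine such Hopf algebras. For $p\ge 5$ we obtain commutativity or cocommutativity in dimension $3p$ as well, unless the order of the squared antipode is divisible by $6$.
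\end{abstract}

\maketitle

\section{Introduction}

This paper classifies Hopf algebras of dimension $2p$ over an algebraically closed field of odd characteristic $p$. We call a Hopf algebra \emph{trivial} if it is commutative or cocommutative.

In characteristic zero, every Hopf algebra whose dimension is a product of two distinct primes is trivial. The proof was completed by Ng \cite{Ng} in dimension $2p$, and recently by Zhen, Liu and Yu \cite{ZLY} in odd dimension. Etingof and Nikshych \cite{EN} then proved semisimplicity for all finite tensor categories of such dimensions. In positive characteristic, Hopf algebras of prime dimension are classified by the work of Ng and Wang \cite{NW} and of Guo, Li and Lu \cite{GLL}. For dimension $pq$ in characteristic $p$, the results known to us assume that the Hopf algebra is pointed (see \cite{X} and the references there). Non-semisimple examples exist in this setting, so one cannot proceed, as in characteristic zero, by deriving a contradiction from non-semisimplicity.

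Our results make no pointedness assumption.

\begin{theorem}\label{main2}
Let $p$ be an odd prime. Every Hopf algebra of dimension $2p$ over a field of characteristic $p$ is trivial.
\end{theorem}

\begin{theorem}\label{main3}
Let $p\ge 5$ be a prime, and let $H$ be a Hopf algebra of dimension $3p$ with antipode $S$ over a field of characteristic $p$. If the order of $S^2$ is not divisible by $6$, then $H$ is trivial. In particular, $H$ is trivial if $H$ and $H^*$ are unimodular.
\end{theorem}

We do not settle the general problem of dimension $pq$ in characteristic $p$. We have not been able to remove the hypothesis on $S^2$ from Theorem \ref{main3}, and our arguments do not cover $q\ge 5$ (see Remark \ref{open}).

The proofs have two steps. First we lift traces of $S^2$ to an imaginary quadratic ring, where they are divisible by $p$ and have small absolute value. This determines the order of $S^2$ closely enough to show that, for $H$ or $H^*$, the projective cover of the trivial module has dimension at least $p$. Then we show that such a large projective cover forces all simple modules to be one-dimensional. The only delicate case here is that of two simple modules, where we use results of Etingof \cite{Et}.

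Section 2 contains the second of these steps and Section 3 the lemmas on traces. Section 4 deals with Hopf algebras all of whose simple modules are one-dimensional. Theorems \ref{main2} and \ref{main3} are proved in Sections 5 and 6.

\section{Projective covers}

\subsection{Notation and known results}\label{known}
Triviality and the order of $S^2$ do not change under field extensions, so we work over an algebraically closed field $\k$ of characteristic $p$. Throughout, $q\in\{2,3\}$, $p>q$, and $H$ is a Hopf algebra of dimension $qp$. We write $s=S^2$, and $G(H)$ for the group of grouplike elements. The squared antipode of $H^*$ is the transpose of $s$, so it has the same order. Also, $H$ is trivial if and only if $H^*$ is.

Let $\one$ be the trivial $H$-module. For a simple module $X$, let $P_X$ be its projective cover, and put $d_X=\dim X$ and $b_X=\dim P_X$. Then
\begin{equation}\label{dim}
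qp=\sum_X d_Xb_X,
\end{equation}
where $X$ runs over the simple modules up to isomorphism.

We use the following results.

\begin{enumerate}
\item[(A)] A finite dimensional Hopf algebra is free as a left and as a right module over any Hopf subalgebra \cite{NZ}. In particular, $|G(H)|$ and $|G(H^*)|$ divide $qp$.

\item[(B)] The automorphism $S^4$ is the product of two commuting automorphisms: conjugation by the distinguished grouplike element $a\in G(H)$, and the dual conjugation by the distinguished grouplike element $\alpha\in G(H^*)$ \cite{R1}. Hence $s^{2qp}=1$, and $s^{2p}=1$ if $a^p=1$ and $\alpha^p=1$.

\item[(C)] Let $\Lambda\in H$ be a left integral and $\lambda\in H^*$ a right integral with $\lambda(\Lambda)=1$. The bilinear form $\lambda(xy)$ is nondegenerate. For all $x,y\in H$ and all linear maps $f:H\to H$ one has
$$
\lambda(xy)=\lambda(s(y\leftharpoonup\alpha)\,x),\qquad
\Tr(f)=\lambda\big(S(\Lambda_{(2)})f(\Lambda_{(1)})\big),
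$$
where $y\leftharpoonup\alpha=\alpha(y_{(1)})y_{(2)}$ \cite{R2}.

\item[(D)] The dimension of a semisimple and cosemisimple Hopf algebra is nonzero in $\k$ (\cite{EG}, Corollary 3.2). So at least one of $H$, $H^*$ is not semisimple. By Maschke's theorem, this means that $\varepsilon(\Lambda)\lambda(1)=0$.

\item[(E)] The dimension of a finite dimensional local Hopf algebra over $\k$ is a power of $p$ (see \cite{Et}, Example 2.6).

\item[(F)] Suppose that a non-semisimple finite dimensional Hopf algebra has exactly two simple modules $\one$ and $X$, where $\dim X=d$, and that $X^2=X+d(d-1)$ in its Grothendieck ring. Then the characteristic of the ground field divides $d(d-1)$ (\cite{Et}, Proposition 5.10).
\end{enumerate}

\subsection{Hopf algebras with a large projective cover of $\one$}

\begin{lemma}\label{lower}
For every simple module $X$ one has $d_Xb_X\ge b_\one$, with equality if $d_X=1$.
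\end{lemma}

\begin{proof}
The module $X^*\otimes P_X$ is projective, and
$$
\Hom(X^*\otimes P_X,\one)\cong\Hom(P_X,X)\ne 0.
$$
So $P_\one$ is a direct summand of $X^*\otimes P_X$. If $d_X=1$, then tensoring with $X^*$ is an equivalence, so $X^*\otimes P_X$ is indecomposable.
\end{proof}

\begin{proposition}\label{large}
If $b_\one\ge p$, then $H$ has exactly $q$ simple modules, and all of them are one-dimensional.
\end{proposition}

\begin{proof}
Let $r$ be the number of simple modules. By Lemma \ref{lower}, each term of \eqref{dim} is at least $p$, so $r\le q$. If $r=q$, then $d_Xb_X=p$ for all $X$. Since $d_X\le b_X$, this gives $d_X=1$, as required. If $r=1$, then $H$ is local, which contradicts (E). It remains to exclude the case $q=3$, $r=2$.

In this case let $X$ be the nontrivial simple module, and put $d=d_X$. Then $X\cong X^*$, so in the Grothendieck ring
$$
X^2=mX+c,\qquad m\ge 0,\quad c=d(d-m)\ge 1.
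$$
For simple $Y$, the multiplicity of $P_Y$ in $X\otimes P_X$ is
$$
\dim\Hom(X\otimes P_X,Y)=[X\otimes Y:X].
$$
Hence $X\otimes P_X\cong P_\one\oplus P_X^{\oplus m}$, so $b_\one=(d-m)b_X$. Now \eqref{dim} becomes
$$
3p=b_X(2d-m).
$$
(The factor $2d-m$ is the Frobenius-Perron dimension of the Grothendieck ring in the sense of \cite{Et}, Subsection 5.1.)

If $d=1$, then $m=0$ and $3p$ is even, which is false. So $d\ge 2$. Then $b_X\ge d\ge 2$ and $2d-m>d\ge 2$, so one of the two factors is $3$ and the other is $p$. If $2d-m=3$, then $d=2$ and $m=1$. If $b_X=3$, then $d\le 3$ and $5\le p=2d-m\le 6$, so $d=3$ and $m=1$.

In both cases $X^2=X+d(d-1)$, and $d(d-1)$ divides $6$. Since $b_\one>1$, the Hopf algebra $H$ is not semisimple. So (F) shows that $p$ divides $6$, which contradicts $p\ge 5$.
\end{proof}

\section{Auxiliary lemmas}

\subsection{Traces on projective modules}
The argument in the next lemma is known; compare \cite{NW}, Lemma 2.3 and \cite{Et}, Proposition 8.1.

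\begin{lemma}\label{proj}
Suppose that $H$ is not semisimple, and let $X$ be a simple module with $X\cong X^{**}$.

(i) If $s^p=1$, then $p$ divides $b_X$.

(ii) If $s^{2p}=1$ and $b_X$ is odd, then $b_X\ge p$.
\end{lemma}

\begin{proof}
Put $P=P_X$. Since $P\cong P^{**}$, there is a linear bijection $\varphi:P\to P$ with $\varphi(hv)=s(h)\varphi(v)$ for all $h\in H$, $v\in P$. Its trace is the composition
$$
\one\longrightarrow P\otimes P^*\xrightarrow{\ \varphi\otimes 1\ }P^{**}\otimes P^*\longrightarrow\one .
$$
If it were nonzero, then $\one$ would be a direct summand of the projective module $P\otimes P^*$, and $H$ would be semisimple. So $\Tr(\varphi)=0$.

If $s^j=1$, then $\varphi^j$ is an automorphism of the indecomposable module $P$, so it has only one eigenvalue. In case (i) it follows that $\varphi$ has only one eigenvalue $\mu\ne 0$, and hence $b_X\mu=0$ in $\k$. In case (ii) the eigenvalues of $\varphi$ lie in $\{\mu,-\mu\}$ for some $\mu\ne 0$. The difference of their multiplicities is odd and divisible by $p$, so $b_X\ge p$.
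\end{proof}

\subsection{Lifted traces of the squared antipode}
By (B) we may write $s=tu$, where $t$ and $u$ are powers of $s$, $t^{2q}=1$ and $u^p=1$. Then $t$ is diagonalizable and $u$ is unipotent.

Let $\O=\Z[e^{\pi i/q}]$. This is the ring of Gaussian integers for $q=2$ and the ring of Eisenstein integers for $q=3$. Fix a ring homomorphism $\O\to\k$, and let $\mathfrak p$ be its kernel. It maps the $2q$-th roots of unity in $\O$ bijectively onto those in $\k$. Denote the inverse bijection by $\mu\mapsto[\mu]$.

For an $s$-stable subspace $W\subset H$, define the Brauer trace
$$
\Br(W)=\sum_\mu[\mu]\in\O,
$$
where $\mu$ runs over the eigenvalues of $t$ on $W$, with multiplicities. The image of $\Br(W)$ in $\k$ is $\Tr(t|_W)=\Tr(s|_W)$. Moreover, $|\Br(W)|\le\dim W$, with equality only if $t$ is a scalar on $W$.

As $t$ is a Hopf algebra automorphism, $\lambda\circ t=\omega\lambda$ for some $\omega\in\k$ with $\omega^{2q}=1$.

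Let $Q\subset G(H)$ be a subgroup of order $1$ or $q$. For a character $\psi:Q\to\k^\times$, put
$$
e_\psi=\frac{1}{|Q|}\sum_{g\in Q}\psi(g)^{-1}g .
$$
These idempotents are fixed by $s$, and $H=\bigoplus_\psi He_\psi$. By (A), the $s$-stable spaces $He_\psi$ and $e_\psi H$ have dimension $qp/|Q|$.

\begin{lemma}\label{div}
(i) One has $\Br(He_{\psi^{-1}})=[\omega]\,\overline{\Br(He_\psi)}$.

(ii) If $\psi=\psi^{-1}$, then $\Br(He_\psi)\in p\O$. In particular, $\Br(H)\in p\O$.

(iii) If $|Q|=q$, $\psi=\psi^{-1}$ and $\Br(He_\psi)\ne 0$, then $t$ is the identity on $He_\psi$.
\end{lemma}

\begin{proof}
(i) The form $\lambda(xy)$ restricts to a perfect pairing between $He_\psi$ and $e_\psi H$. Indeed, these spaces have the same dimension, and if $x\in He_\psi$ is orthogonal to $e_\psi H$, then $\lambda(xH)=\lambda(xe_\psi H)=0$, so $x=0$.

Since $\lambda(t(x)t(y))=\omega\lambda(xy)$, the multiplicity of an eigenvalue $\mu$ of $t$ on $He_\psi$ equals that of $\omega\mu^{-1}$ on $e_\psi H$. Thus $\Br(e_\psi H)=[\omega]\overline{\Br(He_\psi)}$. Finally, the antipode commutes with $t$ and maps $He_{\psi^{-1}}$ bijectively onto $e_\psi H$.

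(ii) Apply the trace formula in (C) to $f(x)=s(x)e_\psi$. This gives
$$
\Tr(s|_{He_\psi})=\lambda\big(S(\Lambda_{(2)})S^2(\Lambda_{(1)})e_\psi\big)=\varepsilon(\Lambda)\lambda(e_\psi).
$$
For a grouplike element $g$ we have $\lambda(g)g=\lambda(g)1$, so $\lambda(g)=0$ unless $g=1$. Hence the trace equals $\varepsilon(\Lambda)\lambda(1)/|Q|$, which is zero by (D). So $\Br(He_\psi)\in\mathfrak p$.

If $\psi=\psi^{-1}$, then by (i) the complex conjugate of $\Br(He_\psi)$ also lies in $\mathfrak p$. Since $p$ is unramified in the quadratic ring $\O$, we have $\mathfrak p\cap\overline{\mathfrak p}=p\O$. This proves the first claim. The second is the case $Q=\{1\}$.

(iii) Nonzero elements of $\O$ have absolute value at least $1$. So (ii) gives $|\Br(He_\psi)|\ge p=\dim He_\psi$, and $t$ is a scalar on $He_\psi$. This scalar is $1$, because $t(e_\psi)=e_\psi$.
\end{proof}

\section{Basic Hopf algebras of dimension $qp$}

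\begin{proposition}\label{basic}
Suppose that $H$ has exactly $q$ simple modules, all of them one-dimensional, and that $q$ does not divide the order of $s$. Then $H$ is trivial.
\end{proposition}

\begin{proof}
The Hopf algebra $K=H^*$ is pointed, and $G=G(K)$ has order $q$. Since $K\ne\k G$, the Taft-Wilson theorem \cite{TW} provides $g\in G$ such that the space
$$
\{y\in K:\ \Delta(y)=y\otimes 1+g\otimes y\}
$$
is not contained in $\k G$. The cyclic group $G$ acts on this space by conjugation, and this action is diagonalizable because $q\ne p$. So the space contains an element $y\notin\k G$ such that $hyh^{-1}=\chi(h)y$ for all $h\in G$, where $\chi$ is a character of $G$.

We have $S(y)=-g^{-1}y$, and therefore $S^2(y)=g^{-1}yg=\chi(g)^{-1}y$. Since $\chi(g)^q=1$ and the order of $S^2$ is prime to $q$, we get $\chi(g)=1$. As $G$ has prime order, either $g=1$ or $\chi=1$.

The subalgebra generated by $G$ and $y$ is a Hopf subalgebra which properly contains $\k G$. By (A), its dimension is a multiple of $q$ dividing $qp$, so it is all of $K$. If $g=1$, then $K$ is generated by grouplike elements and a primitive element, so it is cocommutative. If $\chi=1$, then the generators commute, so $K$ is commutative.
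\end{proof}

\section{Hopf algebras of dimension $2p$}

In this section $q=2$.

\begin{proposition}\label{unip}
One has $s^p=1$.
\end{proposition}

\begin{proof}
We must show that $t=1$.

Suppose first that $G(H)$ has a subgroup $Q$ of order $2$. Both characters of $Q$ satisfy $\psi=\psi^{-1}$. The number $\Br(He_\psi)$ is a sum of $p$ fourth roots of unity. So it is congruent to $p$ modulo $1+i$, and in particular it is nonzero. By Lemma \ref{div}(iii), $t$ is the identity on both spaces $He_\psi$, hence on $H$. If $G(H^*)$ has even order, the same argument applies to $H^*$.

Now suppose that $G(H)$ and $G(H^*)$ have odd order. Then $a^p=1$ and $\alpha^p=1$, so $t^2=1$ by (B). Let $n_-$ be the multiplicity of the eigenvalue $-1$ of $t$. We claim that $n_-$ is even; for the analogous fact in characteristic zero, see \cite{Ng} and \cite{BYZ}, Lemma 3.2.

Put $\nu(y)=s(y\leftharpoonup\alpha)$, and let $B$ be the Gram matrix of the form $\lambda(xy)$. By (C) we have $B=B^T\nu$, so $\det\nu=1$. The operators $u$ and $y\mapsto y\leftharpoonup\alpha$ have order dividing $p$, so they have determinant $1$. Hence $1=\det\nu=\det t=(-1)^{n_-}$, which proves the claim.

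Thus $\Br(H)=2p-2n_-$ is congruent to $2$ modulo $4$. By Lemma \ref{div}(ii) it is also divisible by $p$. So $|\Br(H)|\ge 2p$, and $t$ is a scalar. Since $t(1)=1$, we get $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By (D), after replacing $H$ with $H^*$ if necessary, we may assume that $H$ is not semisimple. By Proposition \ref{unip} and Lemma \ref{proj}(i), $p$ divides $b_\one$. By Proposition \ref{large}, $H$ has exactly two simple modules, both one-dimensional. Since $s$ has odd order, Proposition \ref{basic} shows that $H$ is trivial.
\end{proof}

\begin{corollary}\label{nine}
Over an algebraically closed field of odd characteristic $p$ there are exactly nine Hopf algebras of dimension $2p$ up to isomorphism. They are the group algebras of the six group schemes
$$
\Z/p\times\Z/2,\qquad \mu_p\times\Z/2,\qquad \alpha_p\times\Z/2,
$$
$$
\Z/p\rtimes\Z/2,\qquad \mu_p\rtimes\Z/2,\qquad \alpha_p\rtimes\Z/2,
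$$
where $\Z/2$ acts by inversion in the second row, and the duals of the last three.
\end{corollary}

\begin{proof}
A finite dimensional cocommutative Hopf algebra is the group algebra of a finite group scheme $\Gamma$. We have $\Gamma=\Gamma^0\rtimes\Gamma(\k)$, where the identity component $\Gamma^0$ has order a power of $p$ \cite{W}.

If $\Gamma^0$ is trivial, then $\Gamma$ is the cyclic or the dihedral group of order $2p$. Otherwise $\Gamma^0$ is $\mu_p$ or $\alpha_p$, and $\Gamma(\k)=\Z/2$. The automorphism groups of $\mu_p$ and $\alpha_p$ are $\mathbb F_p^\times$ and $\k^\times$, and in each the only involution is inversion. So the six listed group schemes are pairwise nonisomorphic and exhaust all possibilities.

By Theorem \ref{main2}, every other Hopf algebra of dimension $2p$ is commutative and not cocommutative. Hence it is dual to the group algebra of one of the three noncommutative group schemes in the second row.
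\end{proof}

\section{Hopf algebras of dimension $3p$}

In this section $q=3$ and $p\ge 5$, so the order of $t$ divides $6$. Put $\zeta=e^{2\pi i/3}$.

\begin{lemma}\label{no3}
The order of $t$ is not $3$.
\end{lemma}

\begin{proof}
Suppose that it is. By (B), one of the groups $G(H)$, $G(H^*)$ has order divisible by $3$. Passing to the dual if necessary, we may assume that $G(H)$ has a subgroup $Q$ of order $3$. Let $1,\psi,\psi^{-1}$ be its characters.

The number $\Br(He_1)$ is a sum of $p$ cube roots of unity. So it is congruent to $p$ modulo $1-\zeta$, and hence nonzero. By Lemma \ref{div}(iii), $\Br(He_1)=p$. Lemma \ref{div}(i) for the trivial character now gives $\omega=1$. The same lemma for $\psi$ then gives
$$
\Br(H)=p+2\,\mathrm{Re}\,\Br(He_\psi).
$$

In particular, $\Br(H)$ is a rational integer. It is divisible by $p$ by Lemma \ref{div}(ii). It is also divisible by $3$, being congruent to $3p$ modulo $1-\zeta$.

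On the other hand, $\Br(H)<3p$ because $t\ne 1$. Every cube root of unity has real part at least $-1/2$, and $t$ fixes the vector $e_\psi\in He_\psi$, so $\mathrm{Re}\,\Br(He_\psi)>-p/2$. Thus $0<\Br(H)<3p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By the hypothesis and Lemma \ref{no3}, we have $t^2=1$, that is, $s^{2p}=1$. By (D) we may assume that $H$ is not semisimple.

The map $X\mapsto X^{**}$ permutes the simple modules and preserves $d_X$ and $b_X$. The lengths of its orbits divide $2p$. It fixes the one-dimensional modules. So an orbit of length divisible by $p$ would contribute at least $4p$ to the sum \eqref{dim}, which is impossible. Hence every orbit has length $1$ or $2$.

Since $3p$ is odd, there is a simple module $X\cong X^{**}$ for which $d_Xb_X$ is odd. By Lemma \ref{proj}(ii), $b_X\ge p$. If $d_X\ge 3$, then the terms of \eqref{dim} corresponding to $X$ and $\one$ already add up to more than $3p$. So $d_X=1$, and $b_\one=b_X\ge p$ by Lemma \ref{lower}.

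By Proposition \ref{large}, $H$ has exactly three simple modules, all one-dimensional. The order of $s$ is prime to $3$, so $H$ is trivial by Proposition \ref{basic}.

Finally, if $H$ and $H^*$ are unimodular, then $S^4=1$ by (B), so the hypothesis of the theorem holds.
\end{proof}

\begin{remark}\label{open}
1. Trivial Hopf algebras satisfy $S^2=1$. So by Theorem \ref{main3}, a nontrivial Hopf algebra of dimension $3p$ exists if and only if there is one in which $t$ has order $6$. The proof of Lemma \ref{no3} does not apply in that case, because a sum of $p$ sixth roots of unity can vanish.

2. For $q\ge 5$, Proposition \ref{large} would require new arguments. For instance, when $q=5$ we cannot exclude two simple modules $\one$ and $X$ with $X^2=3X+4$ and $b_\one=b_X=p$.
\end{remark}

\end{document}
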